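\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Commuting matrices and vanishing free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Suppose $X$ is a finite tuple of selfadjoint elements in a tracial von Neumann algebra $M$, and that $x \in W^*(X)$ and $z \in M$ are selfadjoint. Jung proved that $\delta_0(x,z) < \delta_0(x) + \delta_0(z)$ forces $\chi(X \cup \{z\}) = -\infty$. This note gives a short proof which uses no metric entropy estimates for unitary groups or their quotients. The balls in a cover of a microstate space are counted by asking how many of their centers almost commute with a Gaussian matrix.
\end{abstract}
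\maketitle

\section*{introduction}

A measurable set whose vertical slices are all thin has no volume, the graph of a function being the basic example. In \cite{jung:graphs} Jung found a version of this for Voiculescu's free probability, with free entropy standing in for logarithmic volume and free entropy dimension for Minkowski dimension.

Let $M$ be a von Neumann algebra with a normal tracial state $\varphi$, and let $X = \{x_1,\ldots,x_n\}$ be a tuple of selfadjoint elements of $M$. The microstate space $\Gamma(X;m,k,\gamma)$ consists of the $n$-tuples of selfadjoint $k \times k$ matrices whose mixed moments of degree at most $m$, taken in the normalized trace $tr_k$, differ from those of $X$ by less than $\gamma$. Tuples of matrices carry the Euclidean norm $|(a_1,\ldots,a_n)|_2 = (\sum_i tr_k(a_i^*a_i))^{1/2}$. Write $\vol$ for the resulting Lebesgue measure on selfadjoint tuples, and $K_\epsilon(E)$ for the least number of open $\epsilon$-balls that cover a set $E$. Then
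\begin{align*}
\chi(X) &= \inf_{m,\gamma}\, \limsup_{k \to \infty} \left[ k^{-2} \log \vol \Gamma(X;m,k,\gamma) + n \log k \right], \\
\mathbb K_\epsilon(X) &= \inf_{m,\gamma}\, \limsup_{k \to \infty}\, k^{-2} \log K_\epsilon(\Gamma(X;m,k,\gamma)), \\
\delta_0(X) &= \limsup_{\epsilon \to 0} \frac{\mathbb K_\epsilon(X)}{|\log \epsilon|}.
\end{align*}
These are the definitions used in \cite{jung:graphs}. They agree with Voiculescu's original ones by \cite{bb}, \cite{jung:lemma} and \cite[Lemma 2.2]{jung:hid}. Requiring the centers of the balls to lie in $E$ costs at most a doubling of $\epsilon$, and so has no effect on $\delta_0$.

The main theorem of \cite{jung:graphs} says that if $x$ is a selfadjoint element of the von Neumann algebra $W^*(X)$ generated by $X$, and $z = z^* \in M$, then
\[ \delta_0(x,z) < \delta_0(x) + \delta_0(z) \quad \Longrightarrow \quad \chi(X \cup \{z\}) = -\infty. \]
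Jung's proof reduces to a uniformly distributed $x$ by means of the hyperfinite inequality of \cite{jung:hid}. It then combines decompositions of $\chi$ and $\delta_0$ into relative parts, the eigenvalue integration formula, the intertwiner estimates of Ge and Shen \cite{gs}, and packings of the unitary group.

The theorem can also be extracted from two general theories. One is orbital free entropy. Ueda's upper bound for $\chi$ and his monotonicity theorem \cite{ueda} show that $\chi(X \cup \{z\}) > -\infty$ implies $\chi_{\mathrm{orb}}(x,z) > -\infty$, and the results of Hiai, Miyamoto and Ueda \cite{hmu} on orbital free entropy dimension then give additivity of $\delta_0$. The other is relative microstates, where one combines Shlyakhtenko's relative free entropy \cite{shl} with the decomposition of $\delta_0$ in \cite[Lemma 3.2]{jung:hid}. Both derivations are brief only because the work is done in the quoted dimension formulas, which rest on the geometry of unitary orbits. For instance, the lower bound in the latter formula uses the packing estimates of \cite{jung:hf}, and through them Szarek's results on homogeneous spaces \cite{szarek}.

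I will give a direct proof in which this geometry is replaced by the fact that two selfadjoint matrices commute once one of them is suitably conjugated. What is left to compute is a product of one dimensional Gaussian integrals. The only result about free entropy that I quote is Voiculescu's formula for $\delta_0$ of a single element.

Several of the ideas are borrowed. Finding a large slice by Fubini's theorem and transporting it by a polynomial is as in \cite[Section 2]{shl}, and moving a slice around a unitary orbit is as in \cite[Lemma 3.2]{jung:hid}. Estimates on the size of approximate commutants have a long history in the subject; see \cite{gs}, and \cite{hs} for their use in bounding covering numbers of orbits from below. The step I have not found elsewhere is the count in Part 2 of the proof of Theorem \ref{main}, which deals with the orbit and the slice at once.

There are two sections. The first collects three standard facts, and the second proves the theorem and its corollaries. The separate statement about nonmicrostates free entropy in \cite{jung:graphs} is not considered here.

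\section{preliminaries and notation}

Denote by $M_k^{sa}(\mathbb C)$ the selfadjoint $k \times k$ matrices, by $\|\cdot\|$ the operator norm, and by $[a,g]$ the commutator $ag-ga$. If $a$ is a selfadjoint matrix or a selfadjoint element of $M$, then $\mu_a$ is its spectral distribution with respect to $tr_k$ or $\varphi$.

\vspace{.07in}

Voiculescu's formula (\cite[Section 6]{dvv2}, \cite[Section 6]{dvv3}) states that for $x = x^* \in M$,
\begin{equation}\label{one}
\delta_0(x) = 1 - \sum_{t \in \mathbb R} \mu_x(\{t\})^2 = (\mu_x \times \mu_x)(\{(s,t) : s \neq t\}).
\end{equation}
In particular $0 \leq \delta_0(x) \leq 1$.

\vspace{.07in}

A ball of radius $r$ in $\mathbb R^d$ has volume at most $(2\pi e r^2/d)^{d/2}$, since the Gaussian density of variance $r^2/d$ in each coordinate is at least the reciprocal of this number on the ball. As $2 \pi e < 25$, a ball $B$ of radius $r$ in $(M_k^{sa}(\mathbb C))^n$ satisfies
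\begin{equation}\label{ball}
\vol B \leq (5r/k)^{nk^2}.
\end{equation}

\vspace{.07in}

Let $\sigma_k$ be the Gaussian unitary ensemble on $M_k^{sa}(\mathbb C)$. This is the law of the selfadjoint matrix $g$ with entries
\[ g_{ii} = \frac{\theta_{ii}}{\sqrt{k}}, \qquad g_{ij} = \frac{\theta_{ij} + \sqrt{-1}\, \theta_{ji}}{\sqrt{2k}} \quad (i<j), \]
where the $k^2$ real variables $\theta_{ij}$ are independent standard Gaussians. Its density is proportional to $\exp(-k^2|g|_2^2/2)$, so it is invariant under unitary conjugation. For every $k$,
\begin{equation}\label{norm}
\sigma_k(\{g : \|g\| \leq 8\}) \geq 1/2.
\end{equation}
This is the usual net argument. The unit sphere of $\mathbb C^k$ has a $1/4$-net with at most $9^{2k}$ points $v$, and $\|g\| \leq 2 \max_v |\langle gv,v \rangle|$. Each $\langle gv,v\rangle$ is a centered Gaussian of variance $1/k$, so $\|g\| > 8$ has probability at most $2 \cdot 9^{2k} e^{-8k} < 1/2$.

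\section{a short proof of vanishing}

It helps to keep the Euclidean picture in mind. If a set in $\mathbb R^d \times \mathbb R$ has slices of length at least $1$ over every point of a base $A$, then its Minkowski dimension exceeds that of $A$ by at least $1$. Finite free entropy will provide one large slice of the microstate space of $(x,z)$, over some matrix $a$, and conjugation gives equally large slices over the whole unitary orbit of $a$. The orbit is large because every selfadjoint matrix commutes with some point of it, whereas few matrices almost commute with any one point.

To quantify this last statement, define for selfadjoint $a$ and $\eta > 0$
\[ I_\eta(a) = \frac12 \iint \log\left(1 + \frac{(s-t)^2}{\eta^2}\right) d\mu_a(s)\, d\mu_a(t). \]

\begin{lemma}\label{comm} Given $x = x^* \in M$ and $\eta > 0$, there are $m_0 \in \mathbb N$ and $\gamma_0 > 0$ such that for all $k$ and all $a \in \Gamma(x;m_0,k,\gamma_0)$,
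\[ \sigma_k(\{g : |[a,g]|_2 \leq \eta\}) \leq e^{k^2(1 - I_\eta(x))}. \]
\end{lemma}

\begin{proof} By unitary invariance assume that $a$ is diagonal, with entries $\lambda_1,\ldots,\lambda_k$. Then $k^2|[a,g]|_2^2 = \sum_{i,j} (\lambda_i - \lambda_j)^2 \theta_{ij}^2$. A standard Gaussian $\theta$ satisfies $\mathbb E\, e^{-t\theta^2/2} = (1+t)^{-1/2}$ for $t \geq 0$, so by Markov's inequality
\begin{align*}
\sigma_k(\{g : |[a,g]|_2 \leq \eta\}) &\leq e^{k^2/2} \int e^{-k^2|[a,g]|_2^2/(2\eta^2)}\, d\sigma_k(g) \\
&= e^{k^2/2} \prod_{i,j} \left(1 + \frac{(\lambda_i - \lambda_j)^2}{\eta^2}\right)^{-1/2} = e^{k^2(1/2 - I_\eta(a))}.
\end{align*}
Convergence in moments to the compactly supported measure $\mu_x$ implies weak convergence, and $I_\eta$ is weakly lower semicontinuous because its integrand is continuous and nonnegative. Hence there are $m_0$ and $\gamma_0$ such that $I_\eta(a) \geq I_\eta(x) - 1/2$ for all $k$ and all $a \in \Gamma(x;m_0,k,\gamma_0)$.
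\end{proof}

\begin{theorem}\label{main} Let $x \in W^*(X)$ and $z \in M$ be selfadjoint. If $\chi(X \cup \{z\}) > -\infty$, then $\delta_0(x,z) \geq \delta_0(x) + 1$. Consequently, if $\delta_0(x,z) < \delta_0(x) + \delta_0(z)$, then $\chi(X \cup \{z\}) = -\infty$.
\end{theorem}

\begin{proof} The second claim follows from the first because $\delta_0(z) \leq 1$. For the first, fix a real number $c < \chi(X \cup \{z\})$ and set
\[ r = \Big(n + \sum_{i=1}^n \varphi(x_i^2)\Big)^{1/2}, \qquad \rho = e^c (5r)^{-n}. \]
Let $\epsilon > 0$, and take $m_0, \gamma_0$ from Lemma \ref{comm} with $\eta = 16\epsilon$. Let $m \geq \max\{m_0,2\}$ and $0 < \gamma \leq \gamma_0$, and abbreviate $\Gamma_k = \Gamma(x,z;m,k,\gamma)$.

\vspace{.1in}

\noindent Part 1: For infinitely many $k$ there is an $a \in M_k^{sa}(\mathbb C)$ with
\begin{equation}\label{slice}
\vol \{b : (a,b) \in \Gamma_k\} \geq (\rho/k)^{k^2}.
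\end{equation}

By Kaplansky's density theorem there is a selfadjoint noncommutative polynomial $f$ such that the moments of $(f(X),z)$ of degree at most $m$ are within $\gamma/2$ of those of $(x,z)$. These moments are fixed linear combinations of moments of $X \cup \{z\}$. So there are $m_1 \geq 2$ and $0 < \gamma_1 \leq 1$ such that, for all $k$,
\[ (\xi,b) \in \Gamma(X \cup \{z\};m_1,k,\gamma_1) \quad \Longrightarrow \quad (f(\xi),b) \in \Gamma_k \ \text{ and } \ |\xi|_2 < r. \]
By the choice of $c$, the set on the left has volume greater than $(e^c k^{-n-1})^{k^2}$ for infinitely many $k$. By \eqref{ball}, its $\xi$-coordinate ranges over a set of volume at most $(5r/k)^{nk^2}$. Fubini's theorem therefore provides a $\xi$ whose slice has volume at least $(\rho/k)^{k^2}$. Take $a = f(\xi)$.

\vspace{.1in}

\noindent Part 2: Fix such a $k$ and $a$, and put $N = K_{\epsilon/2}(\Gamma_k)$. Choosing one point of $\Gamma_k$ from each ball of a minimal cover gives $(a_1,b_1),\ldots,(a_N,b_N) \in \Gamma_k$ whose $\epsilon$-balls cover $\Gamma_k$. I claim that for every $g \in M_k^{sa}(\mathbb C)$ with $\|g\| \leq 8$,
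\begin{equation}\label{count}
\#\{j : |[a_j,g]|_2 \leq 16\epsilon\} \geq \left(\frac{\rho}{5\epsilon}\right)^{k^2}.
\end{equation}

Choose a unitary $u$ which carries an eigenbasis of $a$ to an eigenbasis of $g$, so that $a' = uau^*$ commutes with $g$. Conjugation by $u$ preserves $\Gamma_k$ and preserves volume, so by \eqref{slice} the slice $S = \{b : (a',b) \in \Gamma_k\}$ has volume at least $(\rho/k)^{k^2}$. If $b \in S$, then $(a',b)$ is within $\epsilon$ of some $(a_j,b_j)$. For this $j$ one has $|b - b_j|_2 < \epsilon$ and
\[ |[a_j,g]|_2 = |[a_j - a',g]|_2 \leq 2\|g\|\, |a_j - a'|_2 \leq 16\epsilon. \]
Thus $S$ is covered by the $\epsilon$-balls about those $b_j$ for which $j$ is counted in \eqref{count}. Each ball has volume at most $(5\epsilon/k)^{k^2}$ by \eqref{ball}, and the claim follows.

\vspace{.1in}

\noindent Part 3: Integrate \eqref{count} over $\{g : \|g\| \leq 8\}$ with respect to $\sigma_k$. Every $a_j$ lies in $\Gamma(x;m_0,k,\gamma_0)$, so \eqref{norm} and Lemma \ref{comm} give
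\[ \frac12 \left(\frac{\rho}{5\epsilon}\right)^{k^2} \leq \sum_{j=1}^N \sigma_k(\{g : |[a_j,g]|_2 \leq 16\epsilon\}) \leq N e^{k^2(1 - I_{16\epsilon}(x))}. \]
This holds for infinitely many $k$ whenever $m$ is large and $\gamma$ is small. Since covering numbers decrease as the microstate spaces shrink,
\[ \mathbb K_{\epsilon/2}(x,z) \geq \log(1/\epsilon) + I_{16\epsilon}(x) + \log(\rho/5) - 1. \]
Here $\rho$ does not depend on $\epsilon$. For $s \neq t$, the quantity $\frac12 \log(1 + (s-t)^2/(16\epsilon)^2)$ is asymptotic to $|\log \epsilon|$ as $\epsilon \to 0$. Dividing by $|\log \epsilon|$ and applying Fatou's lemma and \eqref{one},
\[ \delta_0(x,z) \geq 1 + (\mu_x \times \mu_x)(\{(s,t) : s \neq t\}) = 1 + \delta_0(x). \qedhere \]
\end{proof}

The two corollaries of the theorem in \cite{jung:graphs} follow at once.

\begin{corollary} Every selfadjoint $y \in W^*(X)$ satisfies $\chi(X \cup \{y\}) = -\infty$.
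\end{corollary}

\begin{proof} If $m \geq 2$ and $(a,b) \in \Gamma(y,y;m,k,\gamma)$, then $|a-b|_2^2 < 4\gamma$. Hence $\mathbb K_{3\epsilon}(y,y) \leq \mathbb K_\epsilon(y)$, and $\delta_0(y,y) \leq \delta_0(y) < \delta_0(y) + 1$. Apply the first claim of Theorem \ref{main} with $x = z = y$.
\end{proof}

\begin{corollary} Suppose $\chi(X \cup \{z\}) > -\infty$. Then $\delta_0(z) = 1$, and $\delta_0(x,z) = \delta_0(x) + \delta_0(z)$ for every selfadjoint $x \in W^*(X)$.
\end{corollary}

\begin{proof} A microstate space of $(x,z)$ lies in the product of those of $x$ and $z$, so $\delta_0(x,z) \leq \delta_0(x) + \delta_0(z) \leq \delta_0(x) + 1$. By Theorem \ref{main} both inequalities are equalities.
\end{proof}

\end{document}
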